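\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{mathptmx}

\title{Finite determinacy of minimal log discrepancies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}[theorem]
\newtheorem{example}[theorem]{Example}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
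\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}

\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}
\begin{abstract}
We prove that the minimal log discrepancies of a divisorially log terminal triple along a closed subset depend only on a finite infinitesimal neighbourhood of that subset, even when the variety itself is changed. For perturbations of a Kawamata log terminal complete intersection we find an explicit order of determinacy, which is sharp. Neither statement extends to log canonical singularities.
\end{abstract}

\maketitle

\section*{Introduction}
A non-isolated singularity is seldom determined by finitely many terms of its equations, but its numerical invariants may be. For log canonicity on a fixed variety this is a theorem of Koll\'ar and of de Fernex, Ein and Musta\c{t}\u{a}; see \cite{dFEM10}. Musta\c{t}\u{a} conjectured that likewise the minimal log discrepancy $\mld_Z(X,\Delta,\fa)$ does not change when $\fa$ is altered modulo a high power of the ideal sheaf $\cI_Z$.

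Kawakita \cite{K10} settled the Kawamata log terminal (klt) case, and his main theorem lets the variety move. It takes a Cartier divisor $F$ for which $(X,F+\Delta,\fa)$ is purely log terminal (plt), and asserts that the minimal log discrepancy on $F$ equals that on the normalisation of any Cartier divisor $G$ close enough to $F$. The required order of closeness is not explicit, as it comes from a log resolution, Zariski's subspace theorem and Greenberg's approximation theorem.

The later work known to us keeps the variety fixed. The conjecture was proved on surfaces in \cite{K12}, its uniform version was related to the boundedness of divisors computing minimal log discrepancies in \cite{MN15}, and these problems were solved on threefolds in \cite{K23}, \cite{K24}. We return to the moving variety. Our first theorem dispenses with the ambient space and the Cartier divisor, and it allows divisorially log terminal (dlt) singularities.

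\begin{theorem*}[full form in Theorem \ref{thm:dlt}]
Let $(X,\Delta,\fa)$ be a dlt triple and $Z$ a proper closed subset of $X$. There is an integer $l$ with the following property. Every triple $(X',\Delta',\fa')$ of the same dimension which has the same $l$-th infinitesimal neighbourhood of $Z$ is dlt about $Z$, and
\begin{align*}
\mld_Z(X',\Delta',\fa')=\mld_Z(X,\Delta,\fa).
\end{align*}
\end{theorem*}

We assume no flatness, and no relation between the canonical divisors of $X$ and $X'$ or between their indices. Our second theorem treats the setting of \cite{K10} in arbitrary codimension and gives the order explicitly. Its simplest case reads as follows.

\begin{theorem*}[full form in Theorem \ref{thm:ci}]
Let $x\in F$ be a log terminal singularity of codimension $q$ in a normal $\bQ$-Gorenstein variety, defined by $q$ equations. Let $t$ be the log canonical threshold of its Jacobian ideal at $x$, and let $l\ge2$ be an integer with
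\begin{align*}
l>2\mld_x(F)/t.
\end{align*}
If $G$ is obtained by altering the equations modulo $\cI_x^l$, then $G$ is log terminal at $x$ and $\mld_x(G)=\mld_x(F)$.
\end{theorem*}

The strict inequality cannot be relaxed for any Du Val singularity of type $A$ (Example \ref{exl:sharp}). One would like both theorems for log canonical singularities, but there they are false, and so is the log canonical analogue of Kawakita's theorem (Example \ref{exl:lc}). Our example is built on the counterexample of Nakamura and Shibata \cite{NS26} to the precise inversion of adjunction. We do not prove Musta\c{t}\u{a}'s conjecture for arbitrary log canonical triples, and the order in the first theorem remains ineffective.

The proofs have a common plan. A divisor is called shallow if its order along the singular locus is not too large relative to its order along $Z$. We pass shallow divisors from one variety to the other. For complete intersections this is done by Hensel's lemma, applied to arcs as in \cite{DL99} and \cite{K10}. In general we transport a blow-up and recover the discrepancies from intersection numbers. The connectedness lemma, which is also the tool of \cite{dFEM10}, then shows that all divisors of small log discrepancy on the new variety are shallow. Neither motivic integration nor the minimal model program is needed. We also make no use of the lower semi-continuity announced in \cite{L26}, or of the precise inversion of adjunction for dlt pairs deduced from that property in \cite{GNS26}.

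The ground field $k$ is algebraically closed and has characteristic zero.

\section{Finite determinacy problem}
This section states the theorems in full, examines their limits, and supplies the step common to their proofs.

Our terminology is that of \cite{KM98}, with real coefficients. An \textit{$\bR$-ideal sheaf} is a finite formal product $\fa=\prod_j\fa_j^{r_j}$ of non-zero ideal sheaves with positive real exponents. A \textit{triple} $(X,\Delta,\fa)$ has $X$ a normal variety, $\Delta$ effective and $K_X+\Delta$ $\bR$-Cartier. A \textit{divisorial valuation} is $v=m\ord_E$ for a prime divisor $E$ over $X$ and a positive integer $m$. Its log discrepancy is $a_v:=m\,a_E(X,\Delta,\fa)$. For a point $\eta$ of positive codimension, not necessarily closed, $\mld_\eta$ is the infimum of $a_v$ over the $v$ centred at $\eta$, and $\mld_Z=\inf_{\eta\in Z}\mld_\eta$. On a log canonical (lc) triple these infima are attained, and $\mld_\eta$ takes finitely many values \cite{A99}.

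A triple is \textit{dlt} if there is a closed subset $N$ with two properties. Outside $N$, the variety is smooth, $\Delta$ is a reduced simple normal crossing (snc) divisor and $\fa$ is trivial. Every $v$ with centre in $N$ has $a_v>0$. A klt triple is dlt.

\begin{definition}\label{def:agree}
Let $Z\subset X$ and $Z'\subset X'$ be closed subsets of reduced schemes of finite type and of the same pure dimension. We say that $X$ and $X'$ \textit{agree to order $l$} along $Z$ if an isomorphism of $k$-schemes
\begin{align*}
(Z,\cO_X/\cI_Z^l)\simeq(Z',\cO_{X'}/\cI_{Z'}^l)
\end{align*}
is given. We then identify $Z'$ with $Z$, and say that ideal sheaves on $X$ and $X'$ \textit{agree} if their images correspond.

Let $(X,\Delta,\fa)$ be a triple with $\Delta=\sum_id_iD_i$, where the $D_i$ are distinct prime divisors, and $\fa=\prod_j\fa_j^{r_j}$. A triple $(X',\Delta',\fa')$ \textit{agrees with it to order $l$} if in addition $\Delta'=\sum_id_iD'_i$ with reduced divisors $D'_i$ and $\fa'=\prod_j(\fa'_j)^{r_j}$, such that $\cI_{D_i}$ agrees with $\cI_{D'_i}$ and $\fa_j$ with $\fa'_j$.
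\end{definition}

\begin{theorem}\label{thm:dlt}
Let $(X,\Delta,\fa)$ be a triple which is dlt about a proper closed subset $Z$. There is an integer $l$ such that every triple $(X',\Delta',\fa')$ agreeing with it to order $l$ along $Z$ is dlt about $Z$ and satisfies
\begin{align*}
\mld_\eta(X',\Delta',\fa')=\mld_\eta(X,\Delta,\fa)\qquad\text{for all }\eta\in Z.
\end{align*}
If $(X,\Delta,\fa)$ is klt about $Z$, then so is $(X',\Delta',\fa')$.
\end{theorem}

The proof occupies Section \ref{sec:dlt}.

\begin{remark}
The completions of $X$ and $X'$ need not be isomorphic, however large $l$ is. For instance $xy=z^2$ in $\bA^4$ is singular along a line, whereas $xy=z^2+w^l$ has an isolated singularity.
\end{remark}

\begin{remark}
Take $X'=X$ and a dlt triple $(X,F+\Delta,\fa)$ with $F$ a prime Cartier divisor. We obtain $\mld_Z(X,G+\Delta,\fb)=\mld_Z(X,F+\Delta,\fa)$ for a reduced Cartier divisor $G$ and an $\bR$-ideal sheaf $\fb$ agreeing with $F,\fa$ to high order. In \cite[Corollary 1.11]{K10} such an equality is derived for plt triples under the precise inversion of adjunction.
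\end{remark}

We turn to complete intersections. Let $(X,\Delta,\fa)$ be a triple of dimension $n+q$, and $F$ a closed subscheme locally defined by $q$ equations. Its \textit{Jacobian ideal sheaf} $\cJ_F$ is the $n$-th Fitting ideal of $\Omega_F$. Suppose that $F$ is normal of dimension $n$, with no component in $\Supp\Delta$ or in the zero locus of $\fa$. Then $X$ is smooth at the codimension one points of $F$, so $\Delta_F:=\Delta|_F$ is defined. By adjunction $(F,\Delta_F,\fa\cO_F)$ is a triple; we recall the construction in Section \ref{sec:ci}.

\begin{definition}\label{def:near}
An $\bR$-ideal sheaf $\fb$ is \textit{$l$-near} $\fa=\prod_j\fa_j^{r_j}$ along $Z$ if the following holds for every field $K$ and every arc $\gamma\colon\Spec K[[\tau]]\to X$ whose closed point lies in $Z$. If $\ord_\gamma\fa_j<l\ord_\gamma\cI_Z$ for all $j$, then $\ord_\gamma\fb=\ord_\gamma\fa$.
\end{definition}

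This is the case for $\fb=\prod_j\fb_j^{r_j}$ with $\fb_j+\cI_Z^l=\fa_j+\cI_Z^l$.

\begin{theorem}\label{thm:ci}
Let $F$ be as above and $Z\subset F$ a closed subset of dimension less than $n$, about which $(F,\Delta_F,\fa\cO_F)$ is klt. Let $\fd$ be the ideal sheaf of $\Supp\Delta$. Choose positive real numbers $s,t$ such that
\begin{enumerate}
\item
$s\ge\mld_\eta(F,\Delta_F,\fa\cO_F)$ at every generic point $\eta$ of $Z$, and
\item
$(F,\Delta_F,\fa\cO_F\cdot\fc^t)$ is lc about $Z$ for each $\fc$ among $\cJ_F$, $\fd\cO_F$ and the $\fa_j\cO_F$.
\end{enumerate}
Let $l\ge2$ be an integer with $l>2s/t$. Let $G\subset X$ be locally defined by $q$ equations with $\cI_G+\cI_Z^l=\cI_F+\cI_Z^l$, and let $\fb$ be $l$-near $\fa$.

Then about $Z$, the scheme $G$ is normal of dimension $n$ and $(G,\Delta_G,\fb\cO_G)$ is a klt triple. For $\eta\in Z$,
\begin{align*}
\mld_\eta(G,\Delta_G,\fb\cO_G)=\mld_\eta(F,\Delta_F,\fa\cO_F)
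\end{align*}
whenever either side is at most $s$. In particular the minimal log discrepancies over $Z$ coincide.
\end{theorem}

The proof occupies Section \ref{sec:ci}.

\begin{remark}
The case $q=1$ contains \cite[Theorem 1.9]{K10}, which is phrased by means of a relation $\sim_l$. Indeed, $\fa\sim_{l'}\fb$ with $l'\ge l\sum_jr_j$ makes $\fb$ $l$-near $\fa$, by the computation of \cite[Remark 1.3.2]{K10}. After the reductions in \cite[Section 2]{K10}, its Lemma 2.2 and the proof of its Lemma 2.5 show that $F\sim_{l'}G$ implies $\cI_F+\cI_Z^l=\cI_G+\cI_Z^l$ for large $l'$.
\end{remark}

\begin{example}\label{exl:sharp}
Theorem \ref{thm:ci} fails for $l=2s/t$. In both cases below, $Z$ is the origin and $\Delta,\fa$ are trivial.
\begin{enumerate}
\item
Let $F\subset\bA^3$ be the toric surface $xy=z^m$ with $m\ge2$. A toric valuation $v$ has $a_v(F)=v(z)$ and $v(\cJ_F)\le\min\{v(x),v(y)\}\le mv(z)/2$. So we may take $s=1$ and $t=2/m$, giving $2s/t=m$. The surface $xy=0$ agrees with $F$ to order $m$ and is not normal.
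\item
Let $F\subset\bA^{n+1}$ be the cone $\sum_ix_i^2=0$ with $n\ge2$. Here $s=t=n-1$ and $2s/t=2$. The cone $\sum_ix_i^{n+2}=0$ agrees with $F$ to order $2$ and has minimal log discrepancy $-\infty$.
\end{enumerate}
\end{example}

\begin{example}\label{exl:lc}
We construct an lc pair $(X,F)$ with $F$ a normal Cartier divisor, a point $o\in F$, and normal Cartier divisors $G_m$ such that for every $m\ge1$,
\begin{align*}
\cI_{G_m}+\cI_o^{3m}=\cI_F+\cI_o^{3m},\qquad\mld_o(G_m)\le5/3<2=\mld_o(F).
\end{align*}
Hence Theorems \ref{thm:dlt} and \ref{thm:ci} and \cite[Theorem 1.9]{K10} have no lc analogues. The pair $(X,F)$ is modelled on the example of \cite{NS26}.

Let $\mu_3$ act on $\bA^5$ with weights $(0,1,2,1,1)$ on the coordinates $x_1,x_2,x_3,y_1,y_2$. Let $X$ be the quotient and $o$ the image of the origin. Define $F$ and $G_m$ by the invariant functions
\begin{align*}
f=x_1^3+x_2^3+x_3^3,\qquad g_m=f+y_1^{9m}.
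\end{align*}
They are quotients of normal hypersurfaces by actions which are free in codimension one, and $(X,F)$ is lc because $(\bA^5,\dv f)$ is. The congruence holds since $y_1^3\in\cI_o$.

The hypersurface $f=0$ is resolved by blowing up $x_1=x_2=x_3=0$. The exceptional divisor is $C\times\bA^2$ for the Fermat cubic $C$, and has log discrepancy $0$. The resolution maps equivariantly to $C$, on which $\mu_3$ acts freely. Its quotient is thus a log resolution of $F$ with a single exceptional divisor, of log discrepancy $0$. The fibre over $o$ is a smooth curve in this divisor, so $\mld_o(F)=3-1=2$.

The vector $w=(m,m+\frac13,m+\frac23,\frac13,\frac13)$ is primitive in the lattice $\bZ^5+\bZ\cdot\frac13(0,1,2,1,1)$. It defines a toric divisor $E$ over $o$ with
\begin{align*}
a_E(X,G_m)=(3m+5/3)-3m=5/3.
\end{align*}
The $w$-initial form of $g_m$ is $x_1^3+y_1^{9m}$. So the strict transform of $G_m$ meets the open orbit of $E$ transversally, along the non-empty smooth locus $x_1^3/y_1^{9m}=-1$. By adjunction a component of this locus is a divisor over $o\in G_m$ with log discrepancy $5/3$.
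\end{example}

We end the section with the common step. It rests on the \textit{connectedness lemma} of Koll\'ar and Shokurov \cite[17.4 Theorem]{K+92}, \cite[Theorem 5.48]{KM98}, in this form: \textit{on a log resolution $W\to V$ of a triple, the union of the prime divisors of log discrepancy at most zero has connected fibres over $V$.}

Let $(V,B,\fb)$ be a triple, $\fm$ a non-zero ideal sheaf and $\cJ_1,\ldots,\cJ_m$ $\bR$-ideal sheaves. Assume that outside the union $N$ of the zero loci of the $\cJ_i$, the variety $V$ is smooth, $B$ is a reduced snc divisor and $\fb$ is trivial. Fix positive real numbers $s,t,L$ with $s<tL$. The \textit{depth} of a divisorial valuation $v$ is
\begin{align*}
\dep v:=\max_iv(\cJ_i).
\end{align*}
We call $v$ \textit{low} if $a_v\le s\,v(\fm)$, and \textit{shallow} if $\dep v<L\,v(\fm)$.

\begin{proposition}\label{prp:gap}
Suppose that $a_v\ge t\dep v$ for every shallow $v$. Let $p$ be a closed point on the centre of some low shallow valuation. Then for every $v$ whose centre contains $p$,
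\begin{enumerate}
\item\label{itm:gap:shallow}
if $v$ is low and $v(\fm)+\dep v>0$, then $v$ is shallow, and
\item\label{itm:gap:dlt}
if $\dep v>0$, then $a_v>0$.
\end{enumerate}
In particular $(V,B,\fb)$ is dlt about $p$, and it is klt about $p$ if $\Supp B\subset N$.
\end{proposition}

\begin{proof}
The second assertion follows from the first: if $a_v\le0<\dep v$, then $v$ is low, hence shallow, hence $a_v\ge t\dep v>0$.

For the first we may assume that $V$ is affine. Let $D$ be the closure of $B|_{V\setminus N}$. Choose a non-zero rational function $\phi\in H^0(V,\cO_V(D))$ which generates $\cO_V(D)$ at the generic points of all strata of $D\setminus N$. Let $E_0$ be the given low shallow divisor and $E$ the divisor of $v$. Take a log resolution $W$ of all these data on which $E_0$ and $E$ appear. Fix $s<s'<tL$, and for small $\epsilon>0$ consider the triple
\begin{align*}
\Bigl(V,\ B+\epsilon^2\dv\phi,\ \fb\,\fm^{s'}\prod_i\cJ_i^\epsilon\Bigr).
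\end{align*}
Its boundary is effective. A prime divisor $P$ on $W$ has log discrepancy
\begin{align*}
a_P-s'\ord_P\fm-\epsilon\sum_i\ord_P\cJ_i-\epsilon^2\ord_P\phi
\end{align*}
with respect to it, where $a_P=a_P(V,B,\fb)$. Let $T$ be the union of those $P$ for which this number is at most zero.

Only finitely many $P$ are involved. So for small $\epsilon$, every component $P$ of $T$ has $a_P\le s'\ord_P\fm$, and $T$ contains $E_0$ and $E$. Moreover every component of $T$ has $\ord_P\fm+\dep P>0$. For if $\dep P=0$, then either $a_P>0$, or $a_P=0$ and $P$ is centred at a stratum of $D\setminus N$, in which case $\ord_P\phi<0$.

Suppose that $E$ is not shallow. Since $E_0$ and $E$ both meet the fibre over $p$, the connectedness lemma provides intersecting components $E_1,E_2$ of $T$, with $E_1$ shallow and $E_2$ not. For positive integers $b_1,b_2$, let $u$ be the monomial valuation with weights $b_1,b_2$ along $E_1,E_2$ at a component of $E_1\cap E_2$. The numbers $a_u$, $u(\fm)$ and $u(\cJ_i)$ are linear in $(b_1,b_2)$. In particular $a_u\le s'u(\fm)$, and $\dep u/u(\fm)$ is a continuous function of $b_2/b_1$.

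As $b_2/b_1\to0$ this ratio tends to a value at most $s'/t$, because $t\dep E_1\le a_{E_1}\le s'\ord_{E_1}\fm$. As $b_2/b_1\to\infty$ it tends to a value in $[L,\infty]$. Hence some $u$ satisfies $s'/t<\dep u/u(\fm)<L$. This $u$ is shallow and has $a_u\le s'u(\fm)<t\dep u$, a contradiction.
\end{proof}

\section{Complete intersection case}\label{sec:ci}
We prove Theorem \ref{thm:ci}; the main point is Lemma \ref{lem:hensel}. We first record inversion of adjunction in a form which needs information at only one point of the normalisation.

\begin{lemma}\label{lem:inversion}
Let $(V,B,\fb)$ be a triple and $h$ a non-zero regular function. Let $S$ be a prime divisor of multiplicity one in $\dv h$, lying neither in $\Supp B$ nor in the zero locus of $\fb$. Let $B_S$ be the different of $(V,B+\dv h)$ on the normalisation $S^\nu$. Suppose that $(S^\nu,B_S,\fb\cO_{S^\nu})$ is klt about a closed point $p$. Then about the image $p_0\in V$ of $p$, the divisor $\dv h$ equals $S$ and is normal, and $(V,B,\fb)$ is klt.
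\end{lemma}

\begin{proof}
On a log resolution $W$ of $(V,B+\dv h,\fb)$, let $T$ be the union of the prime divisors of log discrepancy at most zero. It contains the strict transform $S_W$. By adjunction on $W$, no other component of $T$ meets the fibre of $S_W\to S^\nu$ over $p$. This fibre is therefore open and closed in the fibre of $T$ over $p_0$, and equals it by the connectedness lemma. So $T=S_W$ over a neighbourhood of $p_0$. There the triple is plt, $\dv h=S$, and $S$ is normal by \cite[Proposition 5.51]{KM98}. Removing $\dv h$ leaves a klt triple.
\end{proof}

The theorem is local, so we fix a closed point $z\in Z$ and {\itshape shrink $X$ to an affine neighbourhood of $z$} on which $F$ is irreducible and the assumptions hold everywhere. Two systems of $q$ generators of a module over a local ring differ by an invertible matrix. Applying this to $(\cI_F+\cI_Z^l)/\cI_Z^l$, we may assume that $F$ and $G$ are defined by $f_1,\ldots,f_q$ and $g_1,\ldots,g_q$ with $g_i-f_i\in\cI_Z^l$. We embed $X$ in an affine space $A$ with codimension $c$. We lift $f_i,g_i$ to $A$ so that $g_i-f_i$ lies in the $l$-th power of the ideal of $Z$ in $A$.

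Let $H$ stand for $F$ or $G$, with equations $h_1,\ldots,h_q$. The Jacobian matrix of $\cI_X$ has rank at most $c$ on $X$. Hence $\cJ_H$ is generated by the minors
\begin{align}\label{eqn:minor}
M=\det\frac{\partial(p_1,\ldots,p_c,h_1,\ldots,h_q)}{\partial(y_1,\ldots,y_{c+q})},
\end{align}
where $p_i\in\cI_X$ and the coordinates of $A$ are divided into $x_1,\ldots,x_n$ and $y_1,\ldots,y_{c+q}$. Corresponding minors for $F$ and $G$ are congruent modulo $\cI_Z^{l-1}$. At a point of $H$ where $\cJ_H$ is trivial, $X$ is smooth and the $h_i$ are part of a system of local coordinates.

Call an irreducible component $S$ of $H$ \textit{regular} if none of $\cJ_H$, $\fd$, $\fa_j$ vanishes identically on it, nor does $\fb$ when $H=G$. Such an $S$ has dimension $n$. Let $S_i$ be the unique component of $\{h_1=\cdots=h_i=0\}$ containing $S$, so that $S_0=X$ and $S_q=S$. As $S_i$ is smooth at the generic point of $S$, we can regard $S_{i+1}$ as a prime divisor on $S_i^\nu$. Set $\Delta_0:=\Delta$, and let $\Delta_{i+1}$ be the different of $(S_i^\nu,\Delta_i+\dv h_{i+1})$ on $S_{i+1}^\nu$. It is effective and $K_{S_{i+1}^\nu}+\Delta_{i+1}$ is $\bR$-Cartier \cite[Section 4.1]{Ko13}. We equip $S^\nu$ with the boundary $\Delta_q$, and with $\fa$ or $\fb$ according as $H=F$ or $G$. Where $H$ is normal, $\Delta_q=\Delta|_H$.

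We apply the notions of Proposition \ref{prp:gap} to this triple, with the given $s,t$ and
\begin{align*}
\fm=\cI_Z\cO_{S^\nu},\qquad L=l/2.
\end{align*}
The depth is taken with respect to $\cJ_H$, $\fd$ and the $\fa_j$. When $H=G$ we add $\fb^{1/r}$ to this list, where $r=\sum_jr_j$; we may assume $r>0$ by inserting the factor $\cO_X$ in $\fa$. Since $\fb$ is $l$-near $\fa$, this addition changes neither the set of shallow valuations nor their depths, and a shallow $v$ has $v(\fb)=v(\fa)$.

We need a formula for log discrepancies. For a non-zero rational top form $\omega$ and $v=m\ord_E$, set $\ell_v(\omega):=m(1+\ord_E\omega)$. Under a finite extension of function fields, a discrete valuation is divisorial if and only if its restriction is. By the Hurwitz formula, $\ell_v(\omega)$ for a form $\omega$ on the subfield depends only on the restriction of $v$; see \cite[Lemma 2.45, Proposition 5.20]{KM98}.

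Fix a minor (\ref{eqn:minor}) which does not vanish on $S$. The locus in $\{p_1=\cdots=p_c=0\}$ where $dp_1,\ldots,dp_c$ are independent is smooth of dimension $n+q$. Its intersection $X^\circ$ with $X$ is one of its connected components. Let $\theta$ be the residue on $X^\circ$ of $dx\wedge dy/(p_1\cdots p_c)$. It generates $\omega_{X^\circ}$, and $dx\wedge dh_1\wedge\cdots\wedge dh_q=\pm M\theta$. The divisor
\begin{align*}
\Theta:=\dv\theta+\Delta
\end{align*}
on $X$ is $\bR$-Cartier, is independent of the $h_i$, and is supported in $(X\setminus X^\circ)\cup\Supp\Delta$. The iterated residue of $\theta/(h_1\cdots h_q)$ on $S$ is $\pm dx/M$. Thus the definition of the different gives $\dv(dx/M)+\Delta_q=\Theta|_{S^\nu}$, that is,
\begin{align}\label{eqn:residue}
a_v(S^\nu,\Delta_q)=\ell_v(dx)-v(M)-v(\Theta|_{S^\nu}).
\end{align}

\begin{lemma}\label{lem:hensel}
Let $(H,H^*)$ be $(F,G)$ or $(G,F)$, and $v$ a shallow valuation on a regular component $S$ of $H$. Then there is a shallow valuation $v^*$ on a regular component of $H^*$, with the same centre in $X$, such that
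\begin{align*}
v^*(\cI_Z)=v(\cI_Z),\qquad\dep v^*=\dep v,\qquad a_{v^*}=a_v.
\end{align*}
\end{lemma}

\begin{proof}
We may assume $v=\ord_E$. The completed local ring $K[[\tau]]$ of $E$ defines an arc $\gamma\colon\Spec K[[\tau]]\to H$. Set $\mu:=v(\cI_Z)$ and $e:=v(\cJ_H)$, and choose a minor $M$ with $v(M)=e$. As $v$ is shallow and $l\ge2$,
\begin{align}\label{eqn:orders}
e\le\dep v<l\mu/2\le(l-1)\mu,\qquad m:=l\mu-e>l\mu/2\ge\mu.
\end{align}

We move $\gamma$ through the pencil spanned by $H$ and $H^*$. Let $h_i^*$ be the equations of $H^*$. Over $\Lambda:=K[\lambda][[\tau]]$ consider the system
\begin{align*}
p_1=\cdots=p_c=0,\qquad(1-\lambda)h_i+\lambda h_i^*=0\quad(1\le i\le q)
\end{align*}
in the unknowns $y$, with $x=x(\gamma)$ fixed. At $y=y(\gamma)$ the left-hand sides lie in $\lambda\tau^{l\mu}\Lambda$. The Jacobian determinant there is congruent to $M(\gamma)$ modulo $\tau^{(l-1)\mu}$, so it is $\tau^e$ times a unit of $\Lambda$. Substitute $y=y(\gamma)+\tau^mu$, and multiply by $\tau^{-m}$ times the inverse Jacobian matrix. The system becomes $u=\lambda u_0+\tau^{l\mu-2e}Q(u)$, where $u_0$ and $Q$ have coefficients in $\Lambda$ and $Q(0)=0$. Since $l\mu>2e$, it has a unique solution, which vanishes at $\lambda=0$. We obtain
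\begin{align*}
\Phi\colon\Spec\Lambda\to A,\qquad\Phi\equiv\gamma\pmod{\tau^m},\qquad\Phi|_{\lambda=0}=\gamma.
\end{align*}
By $m>\dep v$, the Jacobian determinant and a suitable element of $\fd$ pull back to units of $\Lambda[1/\tau]$. The scheme $\Spec\Lambda[1/\tau]$ is irreducible and its point $\lambda=0$ maps to $X$. So it maps into $X^\circ\setminus\Supp\Delta$, and $\Phi$ factors through $X$.

Set $\gamma^*:=\Phi|_{\lambda=1}$, an arc on $H^*$. By (\ref{eqn:orders}) it has the same centre as $\gamma$ and the same orders along $\cI_Z$, $\fd$ and each $\fa_j$. Corresponding minors take values on $\gamma,\gamma^*$ which are congruent modulo $\tau^{e+1}$. Hence $\cJ_{H^*}$ has order $e$ on $\gamma^*$, attained by the minor corresponding to $M$.

The functions $x_i(\gamma^*)=x_i(\gamma)$ are algebraically independent, because $M\neq0$ makes $S$ generically \'etale over $\bA^n$. So the generic point of $\gamma^*$ is that of a component $S^*$ of $H^*$, generically \'etale over $\bA^n$. This component is regular, since $\ord_{\gamma^*}\fb=\ord_{\gamma^*}\fa$ is finite. The valuation $v^*:=\ord_{\gamma^*}$ of $k(S^*)$ has the same restriction to $k(x_1,\ldots,x_n)$ as $v$. It is therefore divisorial, with $\ell_{v^*}(dx)=\ell_v(dx)$.

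In view of (\ref{eqn:residue}), it remains to see that $\Theta$ has the same order on $\gamma$ and $\gamma^*$. On a neighbourhood of their centre, write $\Theta$ as a real combination of principal divisors $\dv\phi_i$ supported in $\Supp\Theta$. The map $\Phi$ factors through this neighbourhood, as $\tau$ lies in the Jacobson radical of $\Lambda$. Each $\Phi^*\phi_i$ is a unit of $\Lambda[1/\tau]$, hence a power of $\tau$ times a unit of $\Lambda$. Its orders at $\lambda=0$ and $\lambda=1$ are equal.
\end{proof}

We can now conclude. On $F$ every valuation has $a_v\ge t\dep v$ by the choice of $t$. As $s<tL$, a low valuation on $F$ with centre in $Z$ is shallow. By Lemma \ref{lem:hensel}, the inequality $a_v\ge t\dep v$ also holds for the shallow valuations on regular components of $G$.

Take a generic point $\eta$ of $Z$ which specialises to $z$. A divisor computing $\mld_\eta(F,\Delta_F,\fa\cO_F)$ is low by the choice of $s$, hence shallow. Lemma \ref{lem:hensel} carries it to a low shallow valuation on some regular component $S$ of $G$. Its centre on $S^\nu$ contains a point $p$ over $z$, since $S^\nu\to X$ is finite. By Proposition \ref{prp:gap} the triple on $S^\nu$ is klt about $p$.

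We apply Lemma \ref{lem:inversion} to $S_{q-1}^\nu,\ldots,S_0^\nu$ in turn. It shows that $\dv g_{i+1}$ on $S_i^\nu$ is a normal prime divisor about the image of $p$. Starting from $S_0^\nu=X$, we see inductively that the scheme $\{g_1=\cdots=g_i=0\}$ equals $S_i$ and is normal about $z$. Thus $G=S^\nu$ about $z=p$, and $(G,\Delta_G,\fb\cO_G)$ is a klt triple there.

Finally let $\eta\in Z$ be any point specialising to $z$, and suppose that one of the two minimal log discrepancies at $\eta$ is at most $s$. A divisor computing it is low. It is then shallow, on $F$ as we saw and on $G$ by Proposition \ref{prp:gap}(\ref{itm:gap:shallow}). By Lemma \ref{lem:hensel} the other minimal log discrepancy is no greater, and in particular at most $s$. The same argument gives the reverse inequality. This completes the proof of Theorem \ref{thm:ci}.

\section{Divisorially log terminal case}\label{sec:dlt}
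We prove Theorem \ref{thm:dlt}. No pencil joins $X$ to $X'$ here, and no common divisor $\Theta$ links their canonical classes. Lemmata \ref{lem:blowup} and \ref{lem:coefficient} take the place of these two devices.

We begin by approximating arcs. In the next lemma a \textit{germ} means a reduced complete noetherian local $k$-algebra with residue field $k$, of pure dimension $n\ge1$.

\begin{lemma}\label{lem:arc}
Every germ $(R,\fn)$ has a non-zero-divisor $\rho$ with the following property. Let $\delta\colon R\to k[[\tau]]$ be a local homomorphism with $\delta(\rho)\neq0$, and let $b_1,\ldots,b_r\in R$ and $m\in\bZ$. Then for large $l$, given any germ $(R',\fn')$ with $R/\fn^l\simeq R'/(\fn')^l$ and any lifts $b'_i\in R'$ of the $b_i$, there is a local homomorphism $\gamma\colon R'\to k[[\tau^{1/e}]]$ for some $e$ such that
\begin{align*}
\ord_\tau(\gamma(b'_i)-\delta(b_i))>m\qquad\text{for all }i.
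\end{align*}
\end{lemma}

\begin{proof}
Take a system of parameters $x_1,\ldots,x_n$. Then $R$ is finite and torsion-free over $R_0:=k[[x_1,\ldots,x_n]]$, and generically \'etale. By the primitive element theorem there are $w\in R$ and $0\neq\rho\in R_0$ with $\rho R\subset R_0[w]$. Write $\rho b_i=Q_i(w)$ with $Q_i\in R_0[T]$. Set $g:=\dim_kR/(x)$, so that $\fn^g\subset(x)$.

Let $l>g$, and lift $x_i,w$ to $x'_i,w'\in R'$. Nakayama's lemma gives $(\fn')^g\subset(x')$. So $R'$ is an $R_0$-module with $g$ generators, and it is torsion-free because $R'$ is reduced of pure dimension $n$. As $R_0$ is normal, $R_0[w']\simeq R_0[T]/(P)$ for a monic polynomial $P$ of degree at most $g$.

From $P(w')=0$ we get $P(w)\in\fn^l$. Hence the polynomial $\delta(P)$ has a Puiseux root $w_1$ with $\ord_\tau(w_1-\delta(w))\ge l/g$. The homomorphism on $R_0[w']$ given by $\delta|_{R_0}$ and $w'\mapsto w_1$ extends to the finite extension $R'$, with values in some $k[[\tau^{1/e}]]$. Call it $\gamma$. Elements of $\gamma(\fn')$ have order at least $1/g$, and $\rho b'_i-Q_i(w')\in(\fn')^l$. Therefore $\delta(\rho)(\gamma(b'_i)-\delta(b_i))$ has order at least $l/g$. It suffices to take $l/g>m+\ord_\tau\delta(\rho)$.
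\end{proof}

Next we transport blow-ups. The first part of the argument, that the relations of a graded algebra survive a small perturbation, is familiar in commutative algebra; compare \cite{ST96}.

Let $X$ be reduced of pure dimension $n$, and $Z$ a closed subset of smaller dimension. Let $\fc$ be an ideal sheaf with $\cI_Z^b\subset\fc\subset\cI_Z$, and $\pi\colon Y\to X$ its blow-up. Let $U^{(h)}\subset Y$ be the subscheme defined by $\fc^h\cO_Y$, and $U$ its reduced support. If $X'$ agrees with $X$ to order $l>b$, then $\fc$ agrees with a unique ideal sheaf $\fc'\supset\cI_{Z'}^b$. It defines $\pi'\colon Y'\to X'$, $U'^{(h)}$ and $U'$.

\begin{lemma}\label{lem:blowup}
Fix $h\ge2$. For large $l$ and every $X'$ agreeing with $X$ to order $l$, there is a natural bijective closed immersion $\iota\colon U'^{(h)}\to U^{(h)}$ over the $l$-th neighbourhood of $Z$. At a closed point $y\in U$ where $Y$ is smooth, $\iota$ is an isomorphism and lifts to an isomorphism $\hat\cO_{Y,y}\simeq\hat\cO_{Y',y}$.
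\end{lemma}

\begin{proof}
The graded algebra $\cA=\bigoplus_j\fc^j/\fc^{j+h}$ is generated in degree one, with relations in degrees at most some $j_0\ge1$. If $l\ge b(j_0+h)$, then it coincides in degrees at most $j_0$ with the corresponding algebra $\cA'$ of $X'$. This yields a surjection $\cA\to\cA'$, and $\iota$ is the induced closed immersion.

Both $U$ and $U'$ have pure dimension $n-1$, so $U'$ is a union of components of $U$. On each component of $U$ fix a closed point $y$ which lies on no other. We have to show $y\in U'$ for large $l$. Let $R=\hat\cO_{X,\pi(y)}$, let $\rho$ be as in Lemma \ref{lem:arc}, and let $b_1,\ldots,b_r$ generate $\fc$ at $\pi(y)$. The element $\rho$ remains a non-zero-divisor on the blow-up of $R$, and so in $\hat\cO_{Y,y}$. Hence there is an arc $\delta$ on $Y$ through $y$ on which neither $\rho$ nor $\fc$ vanishes identically. Lemma \ref{lem:arc} with $m=\ord_\delta\fc$ provides an arc $\gamma$ on $X'$ such that $(\gamma(b'_1):\cdots:\gamma(b'_r))$ and $(\delta(b_1):\cdots:\delta(b_r))$ have the same limit. The lift of $\gamma$ to $Y'$ passes through $y$.

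Suppose that $Y$ is smooth at a closed point $y\in U$. As $h\ge2$, the cotangent space of $Y'$ at $y$ is that of $U'^{(h)}$, and has dimension at most $n$. So $Y'$ is smooth at $y$, and lifting the images of local coordinates gives an isomorphism $\hat\cO_{Y,y}\to\hat\cO_{Y',y}$ compatible with $\iota$. It sends a generator $b_i$ of $\fc\cO_{Y,y}$ to the generator $b'_i$ of $\fc'\cO_{Y',y}$ modulo $(b'_i)^h$, that is, to a unit multiple of $b'_i$. Thus $\iota$ is an isomorphism at $y$.
\end{proof}

We return to Theorem \ref{thm:dlt}. Covering $Z$ by finitely many open sets, we may assume that {\itshape $X$ is affine and $(X,\Delta,\fa)$ is dlt}. Set $n:=\dim X$ and $\fm:=\cI_Z$. Objects on $X'$ are marked by a prime.

For each subset $I$ of $\{i\mid d_i=1\}$, let $D_I$ be the scheme-theoretic intersection of the $D_i$ with $i\in I$, where $D_\emptyset=X$. Let $\cJ_I\subset\cO_X$ be the inverse image of the $(n-|I|)$-th Fitting ideal of $\Omega_{D_I}$, which is read as zero for a negative index. Set
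\begin{align*}
\cJ:=\prod_I\cJ_I\cdot\prod_{d_i<1}\cI_{D_i}\cdot\prod_j\fa_j.
\end{align*}
The complement of its zero locus is the largest open set on which $X$ is smooth, $\Delta$ is reduced snc and $\fa$ is trivial. The triple on $X'$ has these properties outside the zero locus of the corresponding $\cJ'$. Fitting ideals commute with base change, and $\Omega_{D_I}$ modulo $\fm^{l-1}$ is determined by $\cO_{D_I}$ modulo $\fm^l$. So agreement of the triples to order $l$ implies agreement of $\cJ$ and $\cJ'$ to order $l-1$.

We fix $t>0$ such that $(X,\Delta,\fa\cJ^t)$ is lc, which is possible by the dlt assumption. We fix $s>0$ with $s\ge\mld_\eta(X,\Delta,\fa)$ for all $\eta\in Z$, and an integer $L>s/t$. The notions of Proposition \ref{prp:gap} are used on $X$ with $\dep v=v(\cJ)$, and on $X'$ with $\dep v=v(\cJ')$.

A log resolution of $X$ cannot be transported, since it modifies $X$ outside $Z$. We construct a substitute. Let $Y_1\to X$ be the normalised blow-up of the product of the ideal sheaves
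\begin{align}\label{eqn:list}
\fm,\qquad\cJ+\fm^L,\qquad\fa_j+\fm^L,
\end{align}
so that each becomes invertible. Let $U_{Y_1}\subset Y_1$ be the inverse image of $Z$. Let $B\subset Y_1$ be the closure of the locus in $X\setminus Z$ where $(X,\Supp\Delta)$ is not snc. Then $\dim B\le n-2$, and so
\begin{align}\label{eqn:codim}
\dim(B\cap U_{Y_1})\le n-3.
\end{align}

On $Y_1\setminus B$, the union of $U_{Y_1}$ and the strict transform of $\Delta$ is snc outside $U_{Y_1}$. It has a log resolution by blow-ups with centres over $U_{Y_1}$ \cite{BM12}, \cite{Sz94}. Extending the centres by closure, we obtain $\pi\colon Y\to Y_1\to X$. Let $Y^\circ$ be the inverse image of $Y_1\setminus B$. A composition of blow-ups with centres over $Z$ is a single such blow-up \cite[Lemme 5.1.4]{RG71}. So $\pi$ is the blow-up of an ideal sheaf $\fc$ with zero locus $Z$. We write $U_\alpha$ for the components of $U\cap Y^\circ$, and $\tilde D_i$ for the strict transforms of those $D_i$ not contained in $Z$. They form an snc divisor on the smooth variety $Y^\circ$.

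We now {\itshape fix $l$} so large that $\fm^{l-1}\subset\fc^{L+1}$ and that Lemma \ref{lem:blowup} applies, with $h=L+1$, to $X$ and to every $D_i\not\subset Z$ along $D_i\cap Z$. Let $(X',\Delta',\fa')$ agree with $(X,\Delta,\fa)$ to order $l$. We identify $U'$ with $U$ as sets, and then $\pi'=\pi$ on $U$. If $D_i\subset Z$, then $D'_i\subset Z$ about $Z$ by Nakayama's lemma. For the other $D_i$, the immersions of Lemma \ref{lem:blowup} for $D_i$ and for $X$ are compatible by construction. Consequently the following hold along $U\cap Y^\circ$.
\begin{enumerate}
\item[(a)]
$Y'$ is smooth, $U'^{(h)}=U^{(h)}$ and $\tilde D'_i\cap U'^{(h)}=\tilde D_i\cap U^{(h)}$. In particular $\sum_\alpha U'_\alpha+\sum_i\tilde D'_i$ is snc.
\item[(b)]
Each ideal sheaf in (\ref{eqn:list}) and its counterpart on $X'$ define divisors $\sum_\alpha m_\alpha U_\alpha$ and $\sum_\alpha m_\alpha U'_\alpha$ with the same coefficients, since it contains $\fc^h$.
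\end{enumerate}
About $U\cap Y^\circ$ we write
\begin{align*}
\pi^*(K_X+\Delta)&=K_Y+\sum_id_i\tilde D_i+\sum_\alpha e_\alpha U_\alpha,\\
\pi'^*(K_{X'}+\Delta')&=K_{Y'}+\sum_id_i\tilde D'_i+\sum_\alpha e'_\alpha U'_\alpha.
\end{align*}

\begin{lemma}\label{lem:coefficient}
$e'_\alpha=e_\alpha$ for every $\alpha$.
\end{lemma}

\begin{proof}
Set $\Gamma:=\sum_\alpha(e'_\alpha-e_\alpha)U_\alpha$ on $Y^\circ$. A prime divisor contained in $Z$ has the same coefficient in $\Delta$ and $\Delta'$, because $D_i\cap Z=D'_i\cap Z$. So $\Gamma$ is $\pi$-exceptional.

Let $C\subset Y^\circ$ be a complete curve contracted by $\pi$. It lies in $U$, so it is also a curve on $Y'$, contracted by $\pi'$. As $h\ge2$, the restrictions of $\Omega_Y$, $\cO_Y(U_\alpha)$ and $\cO_Y(\tilde D_i)$ to $U\cap Y^\circ$ are determined by $U^{(h)}$ and $\tilde D_i\cap U^{(h)}$. By (a), the degrees of $K_Y,U_\alpha,\tilde D_i$ on $C$ equal those of $K_{Y'},U'_\alpha,\tilde D'_i$. Both pull-backs above have degree zero on $C$, whence
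\begin{align}\label{eqn:trivial}
\Gamma\cdot C=0.
\end{align}

Suppose that $\Gamma$ has components whose centres on $Y_1$ have codimension at most two. Let $d\le n-2$ be the greatest dimension of the image in $X$ of such a component. Cut $Y_1$ by the pull-backs of $d$ general hyperplane sections of $X$, and by $n-2-d$ general very ample divisors. The resulting surface $S_1$ misses $B\cap U_{Y_1}$ by (\ref{eqn:codim}). Its inverse image $S$ in $Y^\circ$ is a smooth surface transversal to $\sum_\alpha U_\alpha$. The map $S\to X$ is generically finite, and its fibres over $Z$ are complete.

A component of $\Gamma$ misses $S$ if its centre on $Y_1$ has codimension at least three, or if its image in $X$ has dimension less than $d$. The remaining components have images of dimension exactly $d$. They do meet $S$, in curves contracted by $\pi$. Thus $\Gamma|_S$ is a non-zero divisor supported on complete contracted curves. The intersection form on such curves is negative definite \cite[Lemma 3.40]{KM98}, which contradicts (\ref{eqn:trivial}).

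In particular $\Gamma$ is exceptional for the proper birational morphism $Y^\circ\to Y_1\setminus B$ of normal varieties. It is numerically trivial for this morphism by (\ref{eqn:trivial}). Hence $\Gamma=0$ by the negativity lemma \cite[Lemma 3.39]{KM98}.
\end{proof}

\begin{lemma}\label{lem:transfer}
For every shallow valuation $v$ on one of $X,X'$, there is a shallow valuation $v^*$ on the other with the same centre in $Z$, the same order along $Z$ and the same depth, such that $a_{v^*}\le a_v$.
\end{lemma}

\begin{proof}
We treat $v$ on $X'$; the other case is identical. Let $y\in U$ be the generic point of its centre on $Y'$. If $\cJ\cO_{Y,y}\subset\fm^L\cO_{Y,y}$, then the closed immersion $\iota$ gives $\cJ'\cO_{Y',y}\subset(\fm')^L\cO_{Y',y}$, which is impossible as $v$ is shallow. So at the image of $y$ on $Y_1$, the invertible ideal $(\cJ+\fm^L)\cO_{Y_1}$ is not generated by $\fm^L$, and must be generated by $\cJ$. About that point the zero locus of $\cJ$ lies in $U_{Y_1}$. Therefore $y\in Y^\circ$, and $y$ lies on no $\tilde D_i$ with $d_i<1$.

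Let $\kappa$ be the codimension of $y$ minus the number of divisors $U_\alpha,\tilde D_i$ through $y$. For each $U_\alpha$ through $y$, set
\begin{align*}
n_\alpha:=v(U'_\alpha),\qquad c_\alpha:=1-e_\alpha-\sum_jr_j\ord_{U_\alpha}(\fa_j+\fm^L).
\end{align*}
Since $v(\fa'_j)\le v(\cJ')<Lv(\fm')$, we have $v(\fa'_j)=v(\fa'_j+(\fm')^L)$. By (a), (b) and Lemma \ref{lem:coefficient},
\begin{align*}
a_v(X',\Delta',\fa')=a_v\Bigl(Y',\sum_\alpha U'_\alpha+\sum_i\tilde D'_i\Bigr)+\sum_\alpha n_\alpha c_\alpha\ge\kappa+\sum_\alpha n_\alpha c_\alpha.
\end{align*}
The inequality holds because the snc pair stays lc after adding $\kappa$ more coordinate divisors through $y$.

Complete the equations of the $U_\alpha,\tilde D_i$ through $y$ to a regular system of parameters of $\cO_{Y,y}$. Let $v^*$ be the monomial valuation with weight $n_\alpha$ on $U_\alpha$ and weight one on every other parameter. It is divisorial and centred at $y$. By (b) its orders along the ideal sheaves (\ref{eqn:list}) equal those of $v$ along their counterparts. Thus $v^*$ is shallow of the same depth, and the same computation on $Y$ gives $a_{v^*}(X,\Delta,\fa)=\kappa+\sum_\alpha n_\alpha c_\alpha$.
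\end{proof}

On $X$ every valuation has $a_v\ge t\dep v$, so low valuations with centre in $Z$ are shallow. By Lemma \ref{lem:transfer} every shallow valuation on $X'$ satisfies $a_v\ge t\dep v$ as well. For a closed point $z\in Z$, a divisor computing $\mld_z(X,\Delta,\fa)$ is low, and Lemma \ref{lem:transfer} turns it into a low shallow valuation on $X'$ with centre $z$. So Proposition \ref{prp:gap} applies to $X'$ at every closed point of $Z$. It shows that $(X',\Delta',\fa')$ is dlt about $Z$, and klt if $(X,\Delta,\fa)$ is. It also shows that every low valuation on $X'$ with centre in $Z$ is shallow.

Let $\eta\in Z$. A divisor computing $\mld_\eta(X,\Delta,\fa)$ is low, hence shallow, and Lemma \ref{lem:transfer} gives
\begin{align*}
\mld_\eta(X',\Delta',\fa')\le\mld_\eta(X,\Delta,\fa)\le s.
\end{align*}
A divisor computing the left-hand side is then low, hence shallow, and Lemma \ref{lem:transfer} gives the reverse inequality. This completes the proof of Theorem \ref{thm:dlt}.

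\end{document}
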